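\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Peierls barrier of the N-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37J50, 70F10, 35F21}
\keywords{Central configuration, Busemann function, Lax-Oleinik semigroup}

\begin{abstract}
For all masses and all mean velocities, we compute the minimal action of the Newtonian N-body problem over a long time, with an error that tends to zero. The constant term is a minimum of sums of Busemann functions, taken over the minimal central configurations of the clusters. We also prove a counterpart of Fathi's convergence theorem for the Lax-Oleinik semigroup, and show that convergence can fail for smooth bounded data.
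\end{abstract}
\maketitle

\section{Introduction}
Let $N\ge2$ bodies with positive masses $m_1,\dots,m_N$ move in $\R^d$, $d\ge2$. On $E=(\R^d)^N$ we use the product $\la x,y\ra=\sum m_i\,x_i\cdot y_i$ and its norm. The potential, the Lagrangian and the action are
\[U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|},\quad L(x,v)=\frac{\|v\|^2}2+U(x),\quad A(\ga)=\int L(\ga,\dot\ga)\,dt.\]
Write $\phi(x,y;T)$ for the least action of an absolutely continuous curve that goes from $x$ to $y$ in time $T$, and $\phi(x,y)=\inf_T\phi(x,y;T)$. The \emph{Lax-Oleinik semigroup}
\[\cT_tf(x)=\inf_y\{\phi(x,y;t)+f(y)\}\]
solves the Cauchy problem for $\partial_tv+\frac12\|Dv\|^2=U$.

\begin{definition}
A continuous function $u$ is a \emph{weak KAM solution} of energy $h$ if $u=\cT_\tau u+h\tau$ for all $\tau>0$. A curve $\alpha:[0,\infty)\to E$ \emph{calibrates} $u$ if $u(\alpha(0))=A(\alpha|_{[0,\tau]})+h\tau+u(\alpha(\tau))$ for all $\tau>0$.
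\end{definition}

Away from collisions such a function is a viscosity solution of $\|Du\|^2=2(U+h)$. A \emph{minimal configuration} is a point where $U$ attains its minimum $U_0$ on the unit sphere. Percino and S\'anchez-Morgado \cite{PS} attached a weak KAM solution of zero energy to each minimal configuration, namely the Busemann function of its parabolic homothetic motion.

On a compact manifold, weak KAM solutions describe the long time behaviour of the action. By Fathi's theorem \cite{F}, after subtracting a linear term in $t$, the semigroup converges and the minimal action tends to the Peierls barrier. Both limits are governed by the Aubry set, near which long minimizers spend most of their time. The N-body problem has no such set, since its free time minimizers escape to infinity \cite{DM}. We show that the minimal configurations take its place.

Fix a velocity $a\in E$. A \emph{cluster} is a class $C$ of the relation $a_i=a_j$ with at least two elements. Let $E_C$ be the space of configurations that vanish outside $C$ and have $\sum_{i\in C}m_ix_i=0$. Let $F$ be the orthogonal complement of $\bigoplus_CE_C$, so that $a\in F$. We write
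\[x=x_F+\sum_Cx_C,\qquad U(x)=W(x)+\sum_CV_C(x_C),\]
where $V_C$ contains the pairs inside $C$ and $W$ the pairs with $a_i\ne a_j$. Let $\mu_C$ be the minimum of $V_C$ on the unit sphere of $E_C$, and $M_C$ the compact set where it is attained. Put
\[M=\prod_CM_C,\qquad w=W(a),\qquad \kappa=\frac32\sum_C(\pi\mu_C)^{2/3}.\]
If there are no clusters, $M$ is a single point. For $s\in M$ define
\[\ga_s(t)=ta+\sum_C\bigl(\tfrac92\mu_C\bigr)^{1/3}t^{2/3}s_C,\]
\begin{equation}\label{bus}
b_s(x)=\lim_{t\to\infty}\Bigl[\phi(x,\ga_s(t);t)-\frac{\|a\|^2}2t-2\sum_C(6\mu_C^2t)^{1/3}-w\log t\Bigr].
\end{equation}
For $a=0$ this is the function of \cite{PS} with the opposite sign. We denote by $b^C_{s_C}$ the function \eqref{bus} for the bodies of $C$ alone, with velocity $0$.

\begin{teoA}
The limit \eqref{bus} exists, is continuous in $(x,s)$, and is a weak KAM solution of energy $\|a\|^2/2$. As $T\to\infty$,
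\[\phi(x,y+Ta;T)=\frac{\|a\|^2}2T+\kappa(4T)^{1/3}+w\log T+h_a(x,y)+o(1)\]
locally uniformly in $(x,y)\in E\times E$, where
\begin{equation}\label{barrier}
h_a(x,y)=\la a,y\ra+\min_{s\in M}\Bigl[b_s(x)+\sum_Cb^C_{s_C}(y_C)\Bigr].
\end{equation}
Every sequence of minimizers with $T\to\infty$ has a subsequence that converges locally uniformly to a calibrating curve $\alpha$ of $b_s$, for some $s$ realizing the minimum. For $t>0$ this curve is a motion without collisions, and $\alpha(t)=\ga_s(t)+o(\sqrt t)$.
\end{teoA}

In particular, for $a=0$,
\[\phi(x,y;T)=\tfrac32(2\pi U_0)^{2/3}T^{1/3}+\min_{s\text{ minimal}}\,[b_s(x)+b_s(y)]+o(1).\]
For the next statement put $\ell_C=2(\mu_C/\pi^2)^{1/3}$ and $p(s)=\sum_C\ell_Cs_C$. All limits of functions are locally uniform.

\begin{teoB}
Let $f(y)=g(y)-\la a,y\ra$ with $g$ continuous.
\begin{enumerate}[(a)]
\item Suppose that $g$ is bounded, or that $a=0$ and $g(y)=o(\|y\|^{1/2})$ at infinity. Then $\cT_tf-\cT_tf(0)$ is relatively compact as $t\to\infty$. Each limit point is a weak KAM solution of the form $\min_{s\in M}[b_s+\psi(s)]$, with $\psi:M\to(-\infty,\infty]$ lower semicontinuous.
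\item Suppose that $g$ is bounded, and set
\[\psi(s)=\liminf_{t\to\infty,\ z\to p(s)}g(ta+t^{2/3}z).\]
If for every $s$ there are points $y_t=ta+t^{2/3}p(s)+o(\sqrt t)$ with $g(y_t)\to\psi(s)$, then
\[\cT_tf+\frac{\|a\|^2}2t-\kappa t^{1/3}-w\log t\longrightarrow\min_{s\in M}[b_s+\psi(s)].\]
\item For $a=0$ there is a smooth bounded Lipschitz $g$ for which $\cT_tg-\cT_tg(0)$ does not converge.
\item For $a$ without collisions write $b^a$ for the function \eqref{bus}. Then
\[\cT_t(-\|\cdot\|)+\frac t2-U_0\log t\longrightarrow\min_{a\text{ minimal}}b^a.\]
\end{enumerate}
\end{teoB}

The condition in (b) holds if $g$ has uniform radial limits at infinity. It also holds if $g$ is periodic or almost periodic, and then $\psi=\inf g$. By (d), minimal configurations are selected at positive energy too, this time as asymptotic velocities. We do not assume that central configurations are isolated or nondegenerate.

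The existence of motions asymptotic to $\ga_s$ from any initial configuration is known. It is due to Maderna and Venturelli \cite{MV1,MV2} in the parabolic and hyperbolic cases, and to Polimeni and Terracini \cite{PT} in general. The stationary solutions were studied in \cite{PS,MV3,BPT}. We take from \cite{PT} the idea of minimizing a renormalized action. At zero energy, Yang and Zhang \cite{YZ} use a nonnegative excess in polar coordinates, together with a gluing estimate, that are close to \eqref{excess} and \eqref{glue} below. Our excess is measured along elliptic Kepler arcs as well as parabolic ones, and this makes the time dependent problem accessible. Convergence and nonconvergence results for continuous Hamiltonians on $\R^n$ can be found in \cite{BR,I}.

To our knowledge the expansion in Theorem A and Theorem B are new. They concern minimizers only. The harder question raised in \cite{MV1}, of which pairs of asymptotic velocities are joined by a motion, is not settled here.

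\section{Preliminaries}
We use two known theorems.

\begin{theorem}[Maderna \cite{M}]\label{mad}
For suitable constants $c_1,c_2>0$, any two configurations in a ball of radius $R$ satisfy $\phi(x,y;T)\le c_1R^2/T+c_2T/R$ for all $T>0$.
\end{theorem}

\begin{theorem}[Marchal \cite{Ma}; see \cite{FT}]\label{marchal}
If $d\ge2$, a curve that minimizes the action with fixed ends and fixed time has no collisions at interior times.
\end{theorem}

Curves of bounded action are equicontinuous, and the action is lower semicontinuous under uniform convergence. Hence minimizers exist and $\phi(\cdot,\cdot;T)$ is lower semicontinuous. It is in fact continuous. If $x',y'$ are within distance $R$ of $x,y$ and $\ep=R^{3/2}<T/2$, then Theorem \ref{mad} and a linear change of time give
\[\phi(x',y';T)\le2(c_1+c_2)R^{1/2}+\frac T{T-2\ep}\,\phi(x,y;T).\]

\begin{proposition}\label{kepler}
Fix $\mu>0$. For $S<\infty$ let $\rho^S$ be the increasing solution of $\ddot\rho=-\mu/\rho^2$ on $(0,S]$ with $\rho^S(0)=0$ and $\dot\rho^S(S)=0$. Let $\rho^\infty(t)=(\frac92\mu)^{1/3}t^{2/3}$, and in both cases put $\si^S(t)=\int_0^t\bigl(\frac12(\dot\rho^S)^2+\mu/\rho^S\bigr)$.
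\begin{enumerate}[(a)]
\item There is $K$, independent of $S$, such that $K^{-1}t^{2/3}\le\rho^S(t)\le Kt^{2/3}$ and $0\le\dot\rho^S(t)\le Kt^{-1/3}$ for $0<t\le S$.
\item For fixed $t$, $(\rho^S,\dot\rho^S,\si^S)(t)\to(\rho^\infty,\dot\rho^\infty,\si^\infty)(t)$ as $S\to\infty$.
\item $\rho^S(S)=2(\mu/\pi^2)^{1/3}S^{2/3}$ and $\si^S(S)=\frac32(\pi\mu)^{2/3}S^{1/3}$.
\item $\si^\infty(t)=2(6\mu^2t)^{1/3}$, and $r\mapsto\si^\infty+\dot\rho^\infty(r-\rho^\infty)$ is the tangent line to $\sqrt{8\mu r}$ at $r=\rho^\infty(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $\lambda=(\mu S^2/\pi^2)^{1/3}$ and $0\le u\le\pi$,
\[\rho^S=\lambda(1-\cos u),\quad t=\sqrt{\lambda^3/\mu}\,(u-\sin u),\quad \si^S=\tfrac12\sqrt{\mu\lambda}\,(3u+\sin u).\]
This gives (c). It also shows that $\rho^S/\rho^\infty$, $\dot\rho^S/\dot\rho^\infty$ and $\si^S/\si^\infty$ are continuous functions of $t/S\in[0,1]$, equal to $1$ at $0$, and that the first is positive. Items (a) and (b) follow. Item (d) is a direct computation.
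\end{proof}

\section{Proof of the results}
Let $\rho^S_C,\si^S_C$ be the functions of Proposition \ref{kepler} for $\mu=\mu_C$. For $S\in[1,\infty]$ and $0<t\le S$ define
\begin{align*}
\ga^S_s(t)&=ta+\sum_C\rho^S_C(t)s_C,\\
\Phi^S(t,x)&=\la a,x\ra-\frac{\|a\|^2}2t+w\log t+\sum_C\bigl[\si^S_C+\dot\rho^S_C\,(\|x_C\|-\rho^S_C)\bigr],\\
R^S_t(\ga)&=A(\ga|_{[0,t]})-\Phi^S(t,\ga(t)).
\end{align*}
Thus $\ga_s=\ga_s^\infty$. By Proposition \ref{kepler}(c), for finite $T$,
\begin{equation}\label{apex}
\Phi^T(T,x)=\la a,x\ra-\frac{\|a\|^2}2T+w\log T+\kappa T^{1/3}.
\end{equation}

For a curve of finite action write $r_C=\|\ga_C\|$ and $\te_C=\ga_C/r_C$. The latter is defined almost everywhere. Differentiating and using Kepler's equation, we get
\begin{equation}\label{identity}
R^S_{t'}(\ga)-R^S_t(\ga)=\int_t^{t'}\Bigl(e+W(\ga)-\frac w\tau\Bigr)d\tau,
\end{equation}
where, with $\rho_C=\rho^S_C$,
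\begin{multline}\label{excess}
e=\frac12\|\dot\ga_F-a\|^2+\sum_C\Bigl[\frac12(\dot r_C-\dot\rho_C)^2+\frac12r_C^2\|\dot\te_C\|^2\\
+\frac{V_C(\te_C)-\mu_C}{r_C}+\frac{\mu_C(r_C-\rho_C)^2}{r_C\rho_C^2}\Bigr].
\end{multline}
Every term of $e$ is nonnegative. Below, $K$ denotes constants that may change from line to line and do not depend on $S$ or $T$.

\begin{lemma}\label{apriori}
Given $B$, there is $K$ with the following property. Let $1\le T\le S$, let $\ga:[0,T]\to E$ have finite action and $\|\ga(0)\|\le B$, and put $X^2=A(\ga|_{[0,1]})+\int_1^Te$. Then
\begin{gather}
\|\ga_F(t)-ta\|+\sum_C|r_C(t)-\rho^S_C(t)|\le K(1+X)\sqrt t\quad(1\le t\le T),\label{tube}\\
R^S_T(\ga)\ge X^2-K(1+X).\label{coercive}
\end{gather}
If also $R^S_T(\ga)\le B$, then $X\le K$ and
\begin{align}
R^S_t(\ga)&\le R^S_T(\ga)+Kt^{-1/3}&&(1\le t\le T),\label{tail}\\
|W(\ga(t))-w/t|&\le Kt^{-4/3}&&(K\le t\le T),\label{far}\\
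\|\te_C(t')-\te_C(t)\|&\le Kt^{-1/6}\Bigl(\int_t^{t'}e\Bigr)^{1/2}&&(K\le t\le t'\le T).\label{shape}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\ga(1)\|\le B+\sqrt2X$. Applying the Cauchy-Schwarz inequality to the first two terms of \eqref{excess} gives \eqref{tube}. Hence $\|\ga(t)-ta\|\le K(t^{2/3}+(1+X)\sqrt t)$. The inequality $|p+q|^{-1}\ge|p|^{-1}-|q||p|^{-2}$, applied to each pair in $W$, gives
\[W(\ga(t))-\frac wt\ge-\frac{K\|\ga(t)-ta\|}{t^2}\ge-K(1+X)t^{-4/3}.\]
Since $|\Phi^S(1,\ga(1))|\le K(1+X)$, identity \eqref{identity} yields \eqref{coercive}.

If $R^S_T(\ga)\le B$, then \eqref{coercive} bounds $X$, and \eqref{tail} follows from the last display. Now $\ga(t)/t=a+O(t^{-1/3})$ and $W$ is smooth near $a$, which gives \eqref{far}. Finally $r_C\ge t^{2/3}/K$ for $t\ge K$, and \eqref{shape} follows from
\[\int\|\dot\te_C\|\le\Bigl(\int r_C^2\|\dot\te_C\|^2\Bigr)^{1/2}\Bigl(\int r_C^{-2}\Bigr)^{1/2}.\qedhere\]
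\end{proof}

\begin{lemma}\label{asymptotic}
For every absolutely continuous $\ga:[0,\infty)\to E$, the limit $R(\ga)=\lim_{t\to\infty}R^\infty_t(\ga)$ exists in $(-\infty,\infty]$. If it is finite, there is $s\in M$ such that $\ga(t)=\ga_s(t)+o(\sqrt t)$.
\end{lemma}

\begin{proof}
Suppose that the lower limit is not $+\infty$. By Lemma \ref{apriori}, both $e$ and $W(\ga)-w/t$ are integrable at infinity, so the limit exists and is finite. By \eqref{shape}, $\te_C(t)=s_C+o(t^{-1/6})$ for some unit vector $s_C$. Since $(V_C(\te_C)-\mu_C)/r_C$ is integrable and $r_C\le Kt^{2/3}$, we have $V_C(s_C)=\mu_C$. The functions $\ga_F-ta$ and $r_C-\rho_C^\infty$ have square integrable derivatives, so they are $o(\sqrt t)$.
\end{proof}

We call $s$ the \emph{shape} of $\ga$, and from now on we define
\[b_s(x)=\inf\{R(\ga):\ga(0)=x,\ \ga\text{ has shape }s\}.\]
This number is bounded below by \eqref{coercive}. It is finite, because we may join $x$ to $\ga_s(\tau)$ for a large $\tau$ and then follow $\ga_s$, along which $e=0$. Proposition \ref{limit} will show that it agrees with \eqref{bus}.

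\begin{proposition}\label{lower}
Let $S_n\ge T_n\to\infty$. Let $\ga_n:[0,T_n]\to E$ satisfy $\ga_n(0)\to x$, with $R^{S_n}_{T_n}(\ga_n)$ bounded above. Along a subsequence, $\ga_n$ converges locally uniformly to a curve $\ga$ of some shape $s\in M$, the unit vectors $\te_{n,C}(T_n)$ converge to $s_C$, and
\[b_s(x)\le R(\ga)\le\liminf R^{S_n}_{T_n}(\ga_n).\]
\end{proposition}

\begin{proof}
By \eqref{tube} and \eqref{tail} the actions on each $[0,t]$ are bounded. Hence a subsequence converges locally uniformly to some $\ga$, and we may assume that $\te_{n,C}(T_n)\to s_C$. Lower semicontinuity, Proposition \ref{kepler}(b) and \eqref{tail} give
\[R^\infty_t(\ga)\le\liminf R^{S_n}_{T_n}(\ga_n)+Kt^{-1/3}.\]
Let $t\to\infty$ to obtain the bound on $R(\ga)$. Passing to the limit in \eqref{shape} with $t'=T_n$ gives $\|\te_C(t)-s_C\|\le Kt^{-1/6}$. So $s$ is the shape of $\ga$.
\end{proof}

\begin{proposition}\label{limit}
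Let $S_n\ge T_n\to\infty$, $x_n\to x$, $s_n\to s$ in $M$, and $p_n=\ga^{S_n}_{s_n}(T_n)+o(\sqrt{T_n})$. Then
\[\phi(x_n,p_n;T_n)-\Phi^{S_n}(T_n,p_n)\longrightarrow b_s(x).\]
\end{proposition}

\begin{proof}
Take a curve $\ga$ of shape $s$ with $\ga(0)=x$ and $R(\ga)<\infty$, and fix a large $\tau$. On $[0,\tau]$ let $\zeta_n$ be a minimizer from $x_n$ to $\ga(\tau)$. By continuity of $\phi$,
\[\limsup R^{S_n}_\tau(\zeta_n)\le R^\infty_\tau(\ga).\]
On $[\tau,T_n]$ put $\zeta_n=\ga^{S_n}_{s_n}+\xi$. Here $\xi$ is continuous, vanishes on $[2\tau,T_n/2]$, and is affine on the two remaining intervals. Its end values are fixed by $\zeta_n(\tau)=\ga(\tau)$ and $\zeta_n(T_n)=p_n$. By Lemma \ref{asymptotic}, if $\tau$ and then $n$ are large, $\|\xi(t)\|\le\sqrt{2t}$ throughout.

We have $|r_C-\rho_C|\le\|\xi\|$ and $\|\te_C-s_{n,C}\|\le2\|\xi\|/\rho_C$. The two velocity terms for $C$ in \eqref{excess} add up to
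\[\tfrac12\|\dot\xi_C+\dot\rho_C(s_{n,C}-\te_C)\|^2.\]
Since $V_C$ is smooth near the compact set $M_C$ and attains its minimum on the sphere there, $V_C(\te_C)-\mu_C\le K\|\te_C-s_{n,C}\|^2$. With Proposition \ref{kepler}(a) this gives
\begin{equation}\label{glue}
e\le K\Bigl(\|\dot\xi\|^2+\frac{\|\xi\|^2}{t^2}\Bigr),\qquad
\int_\tau^{T_n}e\le K\Bigl(\frac{\|\xi(\tau)\|^2}\tau+\frac{\|\xi(T_n)\|^2}{T_n}\Bigr).
\end{equation}
Also $|W(\zeta_n)-w/t|\le Kt^{-4/3}$ on $[\tau,T_n]$. By \eqref{identity},
\[\limsup R^{S_n}_{T_n}(\zeta_n)\le R^\infty_\tau(\ga)+\frac{K\|\ga(\tau)-\ga_s(\tau)\|^2}\tau+K\tau^{-1/3}.\]
The right side tends to $R(\ga)$ as $\tau\to\infty$. Hence the upper limit in the statement is at most $b_s(x)$.

For the lower limit, apply Proposition \ref{lower} to minimizers from $x_n$ to $p_n$. The shape it produces is $s$, because the normalized cluster components of $p_n$ tend to $s_C$.
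\end{proof}

Taking $S_n=\infty$ and $p_n=\ga_s(T_n)$ gives \eqref{bus}. Continuity of $b$ follows as well. Given $(x_n,s_n)\to(x,s)$, choose $T_n\to\infty$ so that the bracket in \eqref{bus} for $(x_n,s_n)$ is within $1/n$ of $b_{s_n}(x_n)$, and apply the proposition. The last paragraph of the proof also shows that the infimum defining $b_s(x)$ is attained.

\begin{lemma}\label{kam}
The function $b_s$ is a weak KAM solution of energy $h=\|a\|^2/2$. A curve $\alpha$ of shape $s$ with $R(\alpha)=b_s(\alpha(0))$ calibrates $b_s$, and is a motion without collisions for $t>0$.
\end{lemma}

\begin{proof}
Since $\rho_C^\infty$ has zero energy,
\[\partial_t\Phi^\infty=-h+\frac wt-\sum_C\frac{\mu_C(r_C-\rho_C^\infty)}{(\rho_C^\infty)^2}.\]
This tends to $-h$ when $r_C=O(t^{2/3})$. Therefore
\begin{equation}\label{shift}
R(\ga)=A(\ga|_{[0,\tau]})+h\tau+R(\ga(\tau+\cdot))
\end{equation}
whenever either side is finite. Concatenating curves gives $b_s\le\cT_\tau b_s+h\tau$. Applying \eqref{shift} to $\alpha$ gives equality, and shows that $\alpha$ calibrates $b_s$ and minimizes the action on each $[0,\tau]$. Theorem \ref{marchal} excludes collisions.
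\end{proof}

When $a=0$ we have $R(\ga_s)=0$, so \eqref{shift} gives $b_s(\ga_s(t))\le-\si^\infty(t)$. Thus
\[b_s(x)\le\phi(x,\ga_s(t))-\si^\infty(t)\le\phi(x,\ga_s(t);t)-\si^\infty(t)\longrightarrow b_s(x).\]
As $\si^\infty(t)=\phi(0,\ga_s(t))$ by \cite{DM}, the function $-b_s$ is the one of \cite{PS}. In particular $b_s(0)=0$.

\begin{proof}[Proof of Theorem A]
Let $x_n\to x$, $y_n\to y$ and $T_n=2t_n\to\infty$. For a curve $\ga$ from $x_n$ to $y_n+T_na$, put $\zeta_C(t)=\ga_C(T_n-t)$ for $0\le t\le t_n$. Let $R^C_n$ be the functional $R^{t_n}_{t_n}$ for the bodies of $C$ alone, with velocity $0$. Apply \eqref{apex} to the first half of $\ga$ and to each $\zeta_C$. We obtain
\[A(\ga)=\frac{\|a\|^2}2T_n+\kappa(4T_n)^{1/3}+w\log T_n+\la a,y_n\ra+D_n(\ga),\]
where
\[D_n(\ga)=R^{t_n}_{t_n}(\ga)+\sum_CR^C_n(\zeta_C)+\frac12\int_{t_n}^{T_n}\|\dot\ga_F-a\|^2+\int_{t_n}^{T_n}\Bigl(W(\ga)-\frac wt\Bigr).\]

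All the terms of $D_n$ are bounded below, by \eqref{coercive} and $W\ge0$. Suppose that the terms other than the last are bounded above. Then \eqref{tube} gives $\|\ga(t)-ta\|=O(T_n^{2/3})$ on $[t_n,T_n]$, so the last term is $O(T_n^{-1/3})$.

Fix $s\in M$. On $[0,t_n]$ take a minimizer from $x_n$ to $\ga^{t_n}_s(t_n)$. For $\zeta_C$ take a minimizer in $E_C$ from $y_{n,C}$ to $\rho_C^{t_n}(t_n)s_C$. It also minimizes among all curves of the bodies of $C$, since projection on $E_C$ does not increase the action. On $[t_n,T_n]$ let $\ga_F$ be affine. By Proposition \ref{limit},
\[D_n(\ga)\longrightarrow b_s(x)+\sum_Cb^C_{s_C}(y_C).\]
This proves the upper bound.

Now let $\ga_n$ be minimizers. By the upper bound all the terms of $D_n(\ga_n)$ are bounded, and the last tends to zero. Apply Proposition \ref{lower} to the first half of $\ga_n$ and to each $\zeta_{n,C}$. The shapes obtained are the same, because each is the limit of $\te_{n,C}(t_n)$. Call this shape $s$, and let $\alpha$ be the limit of $\ga_n$. Along the subsequence,
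\[\liminf D_n(\ga_n)\ge R(\alpha)+\sum_Cb^C_{s_C}(y_C)\ge b_s(x)+\sum_Cb^C_{s_C}(y_C).\]
This proves the expansion, locally uniformly since $x_n$ and $y_n$ were arbitrary. Comparing with the upper bound, we see that $s$ realizes the minimum in \eqref{barrier} and that $R(\alpha)=b_s(x)$. Lemmas \ref{asymptotic} and \ref{kam} give the remaining assertions.
\end{proof}

We turn to the semigroup. For the data of Theorem B the infimum defining $\cT_Tf$ is attained, because $\phi(x,y;T)\ge\|x-y\|^2/2T$. By \eqref{apex},
\begin{equation}\label{free}
\cT_Tf(x)+\frac{\|a\|^2}2T-\kappa T^{1/3}-w\log T=\min_{\ga(0)=x}\bigl\{R^T_T(\ga)+g(\ga(T))\bigr\}.
\end{equation}

\begin{proposition}\label{selection}
Let $g$ be as in Theorem B(a). Let $x_n\to x$, $T_n\to\infty$, and let $\ga_n$ realize $\cT_{T_n}f(x_n)$. Then a subsequence of $\ga_n$ converges locally uniformly to a curve $\ga$ with $R(\ga)<\infty$.
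\end{proposition}

\begin{proof}
If $g$ is bounded, Proposition \ref{limit} bounds \eqref{free} from above, and Proposition \ref{lower} applies.

Suppose that $a=0$ and $g=o(\|y\|^{1/2})$. There is a single cluster, whose index we drop, and we write $T$ for $T_n$. By Proposition \ref{limit} the minimum in \eqref{free} is at most $o(T^{1/3})$. By \eqref{tube} and Young's inequality,
\[\|\ga_n(T)\|^{1/2}\le K\bigl(T^{1/3}+(1+X)^2\bigr).\]
Together with \eqref{coercive} this gives $X^2=o(T^{1/3})$.

By Theorem \ref{marchal}, $\ga_n$ is a motion on $(0,T)$. Its center of mass has constant velocity, which tends to zero by the bound on $X$. Let $h_n$ be its energy relative to the center of mass, and consider Sundman's function
\[G=r\bigl(\tfrac12\dot r^2-h_n\bigr)=V(\te)-\tfrac12r^3\|\dot\te\|^2.\]
Newton's equations give
\begin{equation}\label{sundman}
\dot G=\tfrac12\dot r\,r^2\|\dot\te\|^2,\qquad (r^2)''=4h_n+2U.
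\end{equation}

Fix $\ep>0$ with $\rho^1(2\ep)<\ell/4$. There is $\tau_n\in[\ep T,2\ep T]$ at which $e=o(T^{-2/3})$. By \eqref{tube}, $r-\rho^T=o(T^{2/3})$ on $[1,T]$, and clearly $r=o(T^{2/3})$ on $[0,1]$. Evaluating the energy and $G$ at $\tau_n$, we find
\[h_n=-(\mu/\ell+o(1))T^{-2/3},\qquad G(\tau_n)\to\mu.\]
For large $n$ we have $r\le\ell T^{2/3}/3$ on $[0,\tau_n]$. Since $U\ge\mu/r$, the function $r^2$ is convex there by \eqref{sundman}. Hence, if $\dot r(t)>0$ at some $t\le\tau_n$, then $G$ is nondecreasing on $[t,\tau_n]$. As $h_n<0$, we conclude that
\begin{equation}\label{speed}
r\dot r^2\le2\mu+o(1)\quad\text{wherever }\dot r>0\text{ in }(0,\tau_n].
\end{equation}

It follows that $r(t)\le K(1+t)^{2/3}$ on $[0,\tau_n]$. So for each fixed $t$ the points $\ga_n(t)$ are bounded, and so are the actions $\phi(x_n,\ga_n(t);t)$. A subsequence therefore converges locally uniformly to some $\ga$. For fixed $t\ge1$, \eqref{sundman} gives
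\[A(\ga_n|_{[1,t]})=(r^2)'(t)-(r^2)'(1)+o(1).\]
By convexity $(r^2)'(1)\ge-r(0)^2$, and by \eqref{speed} we have $(r^2)'(t)\le\sqrt{8\mu r(t)}+o(1)$. Passing to the limit and using Proposition \ref{kepler}(d), we get
\[A(\ga|_{[0,t]})\le K+\sqrt{8\mu r(t)}\le K+\Phi^\infty(t,\ga(t)),\]
with $K$ independent of $t$. Thus $R(\ga)\le K$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(a) If $\ga$ realizes $\cT_Tf(x)$ and $\tau<T$, then for every $x'$
\begin{equation}\label{compare}
\cT_Tf(x')-\cT_Tf(x)\le\phi(x',\ga(\tau);\tau)-\phi(x,\ga(\tau);\tau).
\end{equation}
By Proposition \ref{selection}, $\ga(1)$ stays bounded when $x$ is bounded and $T$ is large. Taking $\tau=1$ and using the continuity of $\phi$, we obtain equicontinuity on compact sets, hence relative compactness.

Let $u$ be the limit along $T_n\to\infty$. Fix $x$, let $\ga$ be the curve given by Proposition \ref{selection}, and let $s$ be its shape. Inequality \eqref{compare} passes to the limit, with $u(x')-u(x)$ on the left. Let $\tau\to\infty$. By Lemma \ref{asymptotic} and Proposition \ref{limit},
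\[u(x')-u(x)\le b_s(x')-b_s(x)\quad\text{for all }x'.\]
Define $\psi(s')=\sup_{x'}[u(x')-b_{s'}(x')]$, which is lower semicontinuous. Then $u\le b_{s'}+\psi(s')$ for every $s'$, with equality at $x$ when $s'=s$. So $u$ has the stated form. It is a weak KAM solution because $\cT_\tau$ commutes with infima and with the addition of constants.

(b) Let $x_n\to x$ and $T_n\to\infty$. Proposition \ref{limit} with $p_n=y_{T_n}$ shows that the upper limit of \eqref{free} is at most $b_s(x)+\psi(s)$, for every $s$. Now apply Proposition \ref{lower} to the minimizers. By \eqref{tube}, along a subsequence their endpoints are $T_na+T_n^{2/3}z_n$ with $z_n\to p(s)$, for some $s$. Along that subsequence the lower limit of \eqref{free} is at least $b_s(x)+\psi(s)$. This proves (b). The same proof applies along a given sequence of times, if $\psi$ and the hypothesis are taken along that sequence.

(c) Fix a minimal configuration $s_0$. Then $-s_0$ is minimal too. Put
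\[g(y)=\cos\bigl(\log(1+\|y\|^2)\bigr)\frac{\la y,s_0\ra}{\sqrt{1+\|y\|^2}}.\]
Along the times with $\cos\log(\ell^2t^{4/3})=\pm1$, item (b) gives the limits
\[u_\pm=\min_s\,[b_s\pm\la s,s_0\ra],\qquad u_\pm(0)=-1.\]
Let $\alpha$ start at $s_0$, have shape $s$, and satisfy $R(\alpha)=b_s(s_0)$. It has no collisions, and along it
\[L\ge\dot r\sqrt{2U_0/r}+\tfrac12r^2\|\dot\te\|^2.\]
By Proposition \ref{kepler}(d) and Lemma \ref{asymptotic}, $\Phi^\infty(t,\alpha(t))-\sqrt{8U_0r(t)}\to0$. Hence
\[b_s(s_0)\ge-\sqrt{8U_0}+\frac12\int_0^\infty r^2\|\dot\te\|^2.\]
Thus $b_s(s_0)>-\sqrt{8U_0}$ for $s\ne s_0$, while the homothetic motion gives $b_{s_0}(s_0)=-\sqrt{8U_0}$. It follows that $u_-(s_0)=-\sqrt{8U_0}-1<u_+(s_0)$, so $\cT_tg(s_0)-\cT_tg(0)$ has two limit points.

(d) Let $x_n\to x$ and $T_n\to\infty$, and put
\[v_n=\cT_{T_n}(-\|\cdot\|)(x_n)+T_n/2-U_0\log T_n.\]
For each minimal $a$ we have $-\|y\|\le-\la a,y\ra$, so (b) gives $\limsup v_n\le b^a(x)$.

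Let $\ga_n$ be a minimizer, and choose a unit vector $a_n$ with $\|\ga_n(T_n)\|=\la a_n,\ga_n(T_n)\ra$. Pass to a subsequence with $a_n\to a$. With $Y^2=\frac12\int_0^{T_n}\|\dot\ga_n-a_n\|^2$ we have
\[v_n=-\la a_n,x_n\ra+Y^2+\int_0^{T_n}U(\ga_n)-U_0\log T_n.\]
For $\ep>0$ put $U_\ep(z)=\sum_{i<j}m_im_j/(|z_i-z_j|+\ep)$. For $t\ge1$ we have $\|\ga_n(t)-ta_n\|\le K(1+Y)\sqrt t$, and therefore
\[U(\ga_n(t))\ge\frac{U_\ep(a_n)}t-K_\ep(1+Y)t^{-3/2}.\]
Thus $v_n\ge(U_\ep(a_n)-U_0)\log T_n-K'_\ep$. As $v_n$ is bounded above, $U_\ep(a)\le U_0$ for every $\ep$. So $a$ is a minimal configuration.

For large $n$ the velocity $a_n$ has no clusters. Since $U(a_n)\ge U_0$, we have $v_n\ge R^\infty_{T_n}(\ga_n)$, where the functional is formed with $a_n$. The constants of Lemma \ref{apriori} are uniform for velocities near $a$, and $\Phi^\infty$ depends continuously on the velocity there. The proof of Proposition \ref{lower} therefore applies and gives $\liminf v_n\ge b^a(x)$. Together with the upper bound, this proves (d).
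\end{proof}

\end{document}
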